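\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\sn}{S^{[n]}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[Stability of tautological bundles]{Stability of Tautological Bundles on Hilbert schemes of points far from the Chow divisors}
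\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The aim of this paper is to decide exactly which tautological bundles on the Hilbert scheme of points of a surface are slope stable, for a fixed proportion of all polarizations. The proportion does not depend on the surface, the line bundle, or the number of points.

Fix a smooth connected complex projective surface $S$ and an integer $n\ge2$. A vector bundle $\Ec$ of rank $r$ on $S$ gives a tautological bundle $\Ec^{[n]}$ on the Hilbert scheme $\sn$, with fiber $H^0(\Ec|_\xi)$ at $\xi$. A divisor $D$ on $S$ gives a divisor $D_n$ on $\sn$, pulled back from the symmetric product. We write $B_n\sim2\delta$ for the divisor of nonreduced subschemes, so that $c_1(\Ec^{[n]})=c_1(\Ec)_n-r\delta$.

The first stability results for these bundles, for two or three points, are due to Schlickewei \cite{Schl} and Wandel \cite{W1,W2}. Stapleton \cite{Sta} proved for all $n$ that if $\Ec\not\cong\Oc_S$ is stable for an ample divisor $H$, then $\Ec^{[n]}$ is stable for the Chow divisor $H_n$, and hence for some ample divisors near $H_n$. Reede and Zhang \cite{RZ} and Krug, Reede and Zhang \cite{KRZ} treated further bundles, and showed that one perturbation of $H_n$ serves a whole bounded family. In these results the perturbation is not explicit and depends on the bundles. For symmetric products of curves, Mistretta \cite{Mis} and Krug \cite{Krug} proved stability for the natural polarization outside an explicit interval of slopes.

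We measure the distance from a polarization to the Chow divisors as follows. A real curve class $\gamma$ on $\sn$ is \textit{movable} if it is nonnegative on effective divisors. The main example is $\gamma=A^{2n-1}$ with $A$ ample. A movable class determines a nef class $\alpha$ on $S$ and a number $b\ge0$ by
\[
D\cdot\alpha=D_n\cdot\gamma,\qquad b=\delta\cdot\gamma .
\]
A divisor class $M$ on $\sn$ has a \textit{trace} $\tr(M)$ on $S$, obtained by fixing $n-1$ general points and letting the last point move in their complement. Thus $\tr(D_n)=D$, $\tr(\delta)=0$, and effective classes have effective traces. The \textit{eccentricity} $w(\gamma)$ is the least $w\in[0,1]$ such that
\[
G\cdot\gamma\ \ge\ (1-w)\,\tr(G)\cdot\alpha\qquad\text{for every effective divisor }G\text{ on }\sn .
\]
The class $\gamma_0\colon M\mapsto\tr(M)\cdot\alpha$ is a positive multiple of $\alpha_n^{2n-1}$ when $\alpha$ is ample. The class $\gamma$ lies a fraction $w(\gamma)$ of the way from $\gamma_0$ to the boundary of the movable cone. Our first result settles stability on half of that cone.

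\begin{theoremalpha}\label{A}
Let $\gamma$ be a movable class on $\sn$. Assume that $w(\gamma)<1/2$, or that $q(S)=0$ and $w(\gamma)<2/3$. For any line bundle $\Lc$ on $S$, the bundle $\Lc^{[n]}$ is slope (semi)stable with respect to $\gamma$ if and only if
\[
n\,D\cdot\alpha+s\,(\Lc\cdot\alpha-b)\underset{(\ge)}{>}0
\]
for all divisors $D\ge0$ on $S$ and all integers $1\le s\le\min\{n-1,\,h^0(\Lc(D))\}$.
\end{theoremalpha}

\noindent In other words, only the subsheaves generated by rational sections of $\Lc$ need to be tested. For $\gamma=H_n^{2n-1}$ we have $w=b=0$, and we recover Stapleton's theorem for line bundles. In general the criterion gives stability whenever $\Lc\cdot\alpha\notin[-b/(n-1),\,b]$, which is the analogue of Krug's interval. On a K3 surface it covers at least the first two thirds of every ray $H_n-t\delta$ through the ample cone, for every $n$ (Remark \ref{rem}). When $q(S)=0$ we also prove an exact criterion for all vector bundles, with a bound on $w(\gamma)$ that depends only on the rank (Theorem \ref{Agen}).

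Our second result shows that the usual ample divisors have small eccentricity. Again the constants do not depend on the surface.

\begin{theoremalpha}\label{B}
Let $H$ be very ample on $S$, and suppose that $A=NH_n-\delta$ is ample. Then
\[
w(A^{2n-1})<\frac{2n^2}{N},\qquad\text{and}\qquad w(A^{2n-1})<\frac{5\sqrt n}{N}\quad\text{if }q(S)=0 .
\]
So Theorem \ref{A} applies to $A$ if $N\ge4n^2$, or if $q(S)=0$ and $N\ge8\sqrt n$.
\end{theoremalpha}

\noindent Recall that $A$ is nef for $N\ge n-1$ and ample for $N\ge n$ \cite{CG}.

One would like the criterion to hold for all polarizations, and to involve only the global sections of $\Lc$. Both hopes are false.

\begin{theoremalpha}\label{C}
Fix $n\ge2$.
\begin{enumerate}
\item Fix $N\ge n$. Let $S\subset\pp^3$ be a smooth surface of sufficiently large degree containing a line $\ell$, and let $H$ be the hyperplane class. Then $\Oc_S(-\ell)^{[n]}$ is not semistable for the ample divisor $NH_n-\delta$.
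\item There are a rational surface $S$, a movable class $\gamma$ on $\sn$, and arbitrarily ample line bundles $\Lc$ that satisfy all the strict inequalities of Theorem \ref{A}, although $\Lc^{[n]}$ is not $\gamma$-semistable. For $n=2$ one can take a del Pezzo surface of degree two, and then for each of these $\Lc$ the criterion fails on an open set of ample divisors.
\end{enumerate}
\end{theoremalpha}

\noindent So some bound on $w(\gamma)$ is necessary for every $n$. Nevertheless, for any fixed ample divisor, $\Lc^{[n]}$ is stable unless $\Lc$ lies in one of finitely many numerical classes (Proposition \ref{finite}). We do not determine the best constants in Theorem \ref{A}, and we leave open whether the criterion holds on the whole ample cone for K3 surfaces.

As in \cite{Mis} and \cite{Sta}, we order the points and study $\mathfrak S_n$-invariant subsheaves. From \cite{Krug} we take the filtration obtained by forgetting points, and the idea of letting a single point move. The new step is to regard one Pl\"ucker coordinate of a subsheaf as an effective divisor, and to intersect its symmetrizations with a movable class lying beyond $\gamma$. Theorem \ref{B} follows from a recursive inequality for volumes. We prove it by induction through nested Hilbert schemes, a method due to Ellingsrud (see \cite{Lehn}).

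Section \ref{Sec1} contains the proof of Theorem \ref{A} and its version for vector bundles. Section \ref{Sec2} treats arbitrary ample divisors and the examples of Theorem \ref{C}. Theorem \ref{B} is proved in Section \ref{Sec3}.

The slope of a torsion-free sheaf is $\mu^\gamma(\Fc)=c_1(\Fc)\cdot\gamma/\mathrm{rank}(\Fc)$. A bundle is \textit{(semi)stable} if every subsheaf of intermediate rank has smaller (or equal) slope, and it suffices to test saturated subsheaves \cite{GKP}. We use Fogarty's theorem that $\mathrm{Pic}(\sn)=\mathrm{Pic}(S)\oplus\mathbb Z\delta$ when $q(S)=h^1(\Oc_S)=0$ \cite{Fog}. We also use that if $P,Q,D$ are nef classes on an integral projective variety of dimension $p$, and $P-Q$ is effective, then
\begin{equation}\label{mono}
Q^p\le P^p\qquad\text{and}\qquad D\cdot Q^{p-1}\le D\cdot P^{p-1}.\tag{$*$}
\end{equation}

\section{Stability with Respect to Movable Curves}\label{Sec1}

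In this section we prove Theorem \ref{A} and then extend it to vector bundles. We first describe the cover of $\sn$ on which we compute.

Take the open subset of $S^n$ of tuples with at least $n-1$ distinct entries, and let $Y$ be its blow-up along the diagonals. Write $B_{ij}$ for the exceptional divisors, $q_i\colon Y\to S$ for the projections, and $\Ec_i=q_i^*\Ec$. The quotient by $\mathfrak S_n$ is a flat map $\pi\colon Y\to\sn$, whose image has complement of codimension at least two. The universal family pulls back to the union of the graphs of the $q_i$, glued along the $B_{ij}$. Hence
\begin{equation}\label{glue}
\pi^*\Ec^{[n]}=\Big\{(z_1,\dots,z_n)\in\bigoplus\Ec_i\ :\ z_i=z_j\text{ along }B_{ij}\Big\}.
\end{equation}

For a divisor class $M$ on $\sn$, put $\eta=M-\tr(M)_n$. By the K\"unneth formula $\pi^*\eta=\sum_{i<j}\eta_{ij}$, where $\eta_{ij}$ is the sum of a class in $q_i^*H^1(S)\otimes q_j^*H^1(S)$ and a multiple of $B_{ij}$. The group $\mathfrak S_n$ permutes the $\eta_{ij}$. The \textit{norm} $\Nm=\pi_*/(n-1)!$ sends effective divisors to effective $\mathbb Q$-divisors, and
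\[
\Nm(q_i^*D)=D_n,\qquad \Nm(B_{ij})=\frac{2\delta}{n-1},\qquad \Nm(\eta_{ij})=\frac{2\eta}{n-1}.
\]

Fix a movable class $\gamma$ and put $m=b/(n-1)$. For $\lambda\ge1$ define a curve class $\gamma_\lambda$ by
\[
M\cdot\gamma_\lambda=\tr(M)\cdot\alpha+\lambda\,\eta\cdot\gamma .
\]
By the definition of eccentricity, $\gamma_\lambda$ is movable when $\lambda w(\gamma)\le1$.

\begin{lemma}\label{sections}
Suppose $\gamma_\lambda$ is movable. If $\Nc$ is a line bundle on $S$ with $h^0(\Nc)\ge a$ and $1\le a\le n$, then $\Nc\cdot\alpha\ge\lambda(a-1)m$.
\end{lemma}

\begin{proof}
Evaluate $a$ independent sections at $x_1,\dots,x_a$ and take the determinant. This shows that $\sum_{i\le a}q_i^*\Nc-\sum_{i<j\le a}B_{ij}$ is effective. Now intersect its norm with $\gamma_\lambda$.
\end{proof}

For a subsheaf $\Fc\subset\Ec^{[n]}$ of rank $s$, put
\[
\Lambda(\Fc)=ns\big(\mu^\gamma(\Ec^{[n]})-\mu^\gamma(\Fc)\big)=s\big(\mu^\alpha(\Ec)-b\big)-n\,c_1(\Fc)\cdot\gamma .
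\]
Until Theorem \ref{Agen} we take $\Ec=\Lc$. We write $\Lambda(D,s)=nD\cdot\alpha+s(\Lc\cdot\alpha-b)$, and we call the pairs $(D,s)$ of Theorem \ref{A} \textit{admissible}.

\begin{lemma}\label{elem}
Let $V$ be a space of rational sections of $\Lc$ of dimension $s$, with $0<s<n$. Let $D\ge0$ be the smallest divisor with $V\subset H^0(\Lc(D))$. Then the saturated subsheaf $\Fc_V\subset\Lc^{[n]}$ generically spanned by $V$ has rank $s$ and $c_1(\Fc_V)=-D_n$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_s$ be a basis. The coordinates of $v_1\wedge\dots\wedge v_s$ in $\bigwedge^s\bigoplus\Lc_i$ are the nonzero determinants $\Delta_J=\det(v_a(x_j))_{j\in J}$ with $|J|=s$. So the rank is $s$.

Let $Z\subset Y$ be a prime divisor. If $Z$ is not of the form $q_i^*C$, then the $v_a$ are regular along $Z$. Moreover $Z$ dominates $S^{n-1}$ under one of the projections, so some $\Delta_J$ is a unit along $Z$. Hence the $v_a$ form a basis of $\pi^*\Fc_V$ there. If $Z=q_i^*C$, then $\Delta_J$ has order $0$ along $Z$ for $i\notin J$, and order $\min_{v\in V}\mathrm{ord}_C(v)$ for $i\in J$. Therefore the rational section $v_1\wedge\dots\wedge v_s$ of $\det\pi^*\Fc_V$ has divisor $-\sum q_i^*D$.
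\end{proof}

Now let $\Fc\subset\Lc^{[n]}$ be any saturated subsheaf of rank $0<s<n$. Put $M=-c_1(\Fc)$ and $D=\tr(M)$. Some Pl\"ucker coordinate of $\pi^*\Fc\subset\bigoplus\Lc_i$ is nonzero, so by symmetry all are. Let $\Gamma$ be the divisor of the determinant of
\begin{equation}\label{proj}
\pi^*\Fc\longrightarrow\Lc_1\oplus\dots\oplus\Lc_s .
\end{equation}
It has class $\pi^*M+\sum_{i\le s}q_i^*\Lc$ and is invariant under $\mathfrak S_s\times\mathfrak S_{n-s}$. By \eqref{glue} it contains $B_{ij}$ for $i<j\le s$. Taking norms, we see that
\begin{equation}\label{G}
G=nM+s\Lc_n-\frac{s(s-1)}{n-1}\,\delta
\end{equation}
is effective, where $\Lc_n$ in a divisor class on $\sn$ means $c_1(\Lc)_n$. Note that $\Lambda(\Fc)=G\cdot\gamma-s(n-s)m$.

The fiber of $(q_1,\dots,q_{n-1})$ over a general point $y\in S^{n-1}$ is the blow-up of $S$ at $y_1,\dots,y_{n-1}$. Restricting $\Gamma$ to it and pushing forward to $S$ gives an effective divisor $D_y$ of numerical class $D$. Away from $\Gamma$, the last coordinate on $\pi^*\Fc$ is a linear function of the first $s$:
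\[
z_n=\sigma_1z_1+\dots+\sigma_sz_s .
\]
By Cramer's rule the poles of the $\sigma_i$ are bounded by $\Gamma$. After trivializing the fibers $\Lc(y_i)$, the $\sigma_i$ restrict to sections of $\Lc(D_y)$. Let $V_y$ be their span. The $\sigma_i$ are ratios of Pl\"ucker coordinates, so $V_y\neq0$ and $(D_y,1)$ is admissible.

\begin{lemma}\label{dich}
Either $\Lambda(\Fc)\ge s(n-s)m$, or the following two statements hold.
\begin{enumerate}
\item For general $y$ we have $\dim V_y=s$.
\item If $V_y=V$ does not depend on the general point $y$, then $\Fc=\Fc_V$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Gamma$ contains one of the $s(n-s)$ divisors $B_{ij}$ with $i\le s<j$, then it contains all of them. In that case $G-\frac{2s(n-s)}{n-1}\delta$ is effective, and so $\Lambda(\Fc)\ge s(n-s)m$.

Otherwise \eqref{proj} is an isomorphism at the generic point of $B_{jn}$ for each $j\le s$. Along $B_{jn}$ we have $z_n=z_j$, so $\sigma_j=1$ there and $\sigma_i=0$ for $i\ne j$. Restricting to the exceptional curves over $y_1,\dots,y_s$ proves (1). In the situation of (2), it follows that $v=\sum_i v(y_i)\sigma_i$ for $v\in V$. So the vector of $\pi^*\Fc$ with first coordinates $v(x_1),\dots,v(x_s)$ has last coordinate $v(x_n)$. By symmetry its $j$th coordinate is $v(x_j)$ for every $j$, which proves (2).
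\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The inequalities are necessary by Lemma \ref{elem}, since $\alpha$ is nef. For the converse, let $\Fc$ be as above. It suffices to show that $\Lambda(\Fc)$ is positive, or is at least a positive multiple of $\Lambda(D',s')$ for an admissible pair $(D',s')$.

If $b=0$, then
\[
\Lambda(\Fc)=G\cdot\gamma\ge(1-w(\gamma))\big((n-s)D+s(\Lc+D)\big)\cdot\alpha\ge\frac{1-w(\gamma)}{n}\,\Lambda(D_y,1),
\]
because $D\cdot\alpha$ and $(\Lc+D)\cdot\alpha$ are nonnegative. So we may assume that $m>0$ and that statements (1) and (2) of Lemma \ref{dich} hold. In particular $(D_y,s)$ is admissible.

\medskip\noindent\textit{The case $q(S)=0$ and $w(\gamma)<2/3$.} Here $M=D_n-k\delta$ with $k\in\mathbb Z$, and $\Lambda(\Fc)=\Lambda(D_y,s)-nkb$. We are done if $k\le0$, so let $k\ge1$. Put $k_1=k+\frac{s(s-1)}{n(n-1)}$. Then $k+\frac sn\le k_1+\frac12\le\frac32k_1$. Intersecting \eqref{G} with a movable class $\gamma_\lambda$, where $\lambda>3/2$, gives
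\[
(nD+s\Lc)\cdot\alpha\ \ge\ \lambda nk_1b\ >\ (nk+s)\,b .
\]
This says that $\Lambda(\Fc)>0$.

\medskip\noindent\textit{The case $w(\gamma)<1/2$.} Now $\gamma_\lambda$ is movable for $\lambda=2$ and for some $\lambda>2$. The class $\eta=M-D_n$ may involve correspondences, so we must separate the fixed and moving parts of $D_y$.

Let $C\ge0$ be the largest divisor on $S$ with $q_n^*C\le\Gamma$, and write $D_y=C+R_y$. Any given curve on $S$ fails to be a component of $R_y$ for general $y$. Put
\[
p=n-s,\qquad d=R_y\cdot\alpha,\qquad l=(\Lc+D)\cdot\alpha-2(s-1)m,\qquad e=-\frac{\eta\cdot\gamma}{n-1}.
\]
Then $d\ge0$, and
\begin{equation}\label{Lam}
\Lambda(\Fc)=\Lambda(D_y,s)-n(n-1)e=p\,C\cdot\alpha+pd+sl-s(p-s+1)m-n(n-1)e .
\end{equation}

The divisor $\Gamma'=\Gamma-\sum_{i>s}q_i^*C-\sum_{i<j\le s}B_{ij}$ is effective. Give $x_1,\dots,x_s$ fixed general values in $\Gamma'$, and discard the locus where one of the other points meets them. The closure of what remains is an effective divisor in the last $p$ variables. Its pullback to $Y$ has class $\sum_{i>s}q_i^*R_y+\sum_{s<i<j}\eta_{ij}$. Intersecting the norms of these two effective divisors with $\gamma_2$ gives
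\begin{equation}\label{two}
pd+sl\ge2n(n-1)e\qquad\text{and}\qquad pd\ge2p(p-1)e .
\end{equation}
The first inequality and \eqref{Lam} give
\[
\Lambda(\Fc)\ge s\big(\tfrac12l-(p-s+1)m\big).
\]
If $p<s$, then $s\ge2$, so $l>0$ by Lemma \ref{sections} and $\Lambda(\Fc)>0$. If $p=s$ and $h^0(\Lc(D_y))>s$, the same lemma gives $l>2m$, and again $\Lambda(\Fc)>0$. We may therefore assume that $p\ge s$, and that $V_y=H^0(\Lc(D_y))$ for general $y$ if $p=s$. Let $s'=h^0(\Lc(C))$.

Suppose first that $s'\ge s$. Then $(C,s)$ is admissible, and
\[
\Lambda(\Fc)=\Lambda(C,s)+n\big(d-(n-1)e\big).
\]
If $p>s$, then $2(p-1)\ge n-1$, so $d\ge(n-1)e$ by \eqref{two} and $d\ge0$. If $p=s$, then $V_y=H^0(\Lc(C))$ does not depend on $y$, so $e=0$ by Lemmas \ref{dich} and \ref{elem}. In both cases $\Lambda(\Fc)\ge\Lambda(C,s)$.

Finally, suppose that $j=s-s'$ is positive, and let $i=\lfloor p/j\rfloor\ge1$. Choose $i+1$ divisors $R^{(0)},\dots,R^{(i)}$ among the $R_y$, pairwise without common components. Each $H^0(\Lc(C+R^{(a)}))/H^0(\Lc(C))$ has dimension at least $j$. These quotients are independent, because their extra poles lie along different curves. Hence
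\[
h^0\Big(\Lc\big(C+\textstyle\sum_aR^{(a)}\big)\Big)\ge s+ij,\qquad\text{where }2\le s+ij\le n .
\]
Lemma \ref{sections} gives $l+id>2ijm\ge2(p-j+1)m$. So the number $W=pd+jl$ satisfies
\begin{equation}\label{W1}
W>2j(p-j+1)m>0 .
\end{equation}
Next take the combination of the inequalities \eqref{two} with weights $j/s$ and $1-j/s$. The function $x(x-1)$ is convex, so for $e\ge0$ we get
\begin{equation}\label{W2}
W\ge2(p+j)(p+j-1)e .
\end{equation}
For $e<0$ this is clear from \eqref{W1}. Expanding the definitions shows that
\[
(p+j)\Lambda(\Fc)-p\,\Lambda(C,s')=n\Big[W-j(p-s+1)m-(p+j)(p+s-1)e\Big].
\]
By \eqref{W1} and \eqref{W2}, the bracket is greater than
\[
W\Big(1-\frac{p-s+1}{2(p-j+1)}-\frac{p+s-1}{2(p+j-1)}\Big)=\frac{W(s-j)}{2}\Big(\frac1{p-j+1}-\frac1{p+j-1}\Big)\ge0 .
\]
So $(p+j)\Lambda(\Fc)>p\,\Lambda(C,s')$. If $s'>0$, then $(C,s')$ is admissible. If $s'=0$, then $\Lambda(C,0)=nC\cdot\alpha\ge0$.
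\end{proof}

\begin{remark}[On the range of Theorem \ref{A}]\label{rem}
All the strict inequalities hold if $\Lc\cdot\alpha>b$. They also hold if $\Lc\cdot\alpha<-m$, since Lemma \ref{sections} with $\lambda=1$ gives $\Lambda(D,s)\ge-(n-s)(\Lc\cdot\alpha+m)$.

When $q(S)=0$, the proof only needs $w(\gamma)<\big(1+\frac{s(s-1)}{n(n-1)}\big)\big/\big(1+\frac sn\big)$ for $0<s<n$. The minimum of these bounds tends to $2\sqrt2-2>0.82$ as $n$ grows.

Let $S$ be a K3 surface and suppose $H_n-T\delta$ is nef. If $A=H_n-t\delta$ is ample, the Fujiki relation identifies $A^{2n-1}$, up to a positive factor, with the Beauville--Bogomolov pairing against $A$. For $t\le T$, writing $A=(1-\frac tT)H_n+\frac tT(H_n-T\delta)$ gives $w(A^{2n-1})\le t/T$.
\end{remark}

We turn to a vector bundle $\Ec$ of rank $r$, and put $\mu=\mu^\alpha(\Ec)$. Consider a saturated subsheaf $\Uc\subset\Ec$ of rank $u\ge0$, and a space $V$ of rational sections of $\Ec/\Uc$ of dimension $h\ge0$. Call $(\Uc,V)$ \textit{admissible} if evaluation at $n$ general points is injective on $V$ and $0<nu+h<nr$. Let $\Gc\subset(V\otimes\Oc_S)\oplus\Ec$ be the saturated subsheaf that generically consists of the pairs $(v,z)$ with $z\equiv v$ modulo $\Uc$. Put
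\[
\Lambda(\Uc,V)=n\big(u\mu-c_1(\Gc)\cdot\alpha\big)+h(\mu-b).
\]
For $V=0$ we have $\Gc=\Uc$, so these numbers test the $\alpha$-stability of $\Ec$.

\begin{theorem}\label{Agen}
Suppose that $q(S)=0$, $b>0$, and $(r+1)2^{r-1}w(\gamma)<1$. Then $\Ec^{[n]}$ is slope (semi)stable with respect to $\gamma$ if and only if $\Lambda(\Uc,V)\underset{(\ge)}{>}0$ for every admissible pair. If $\mu\notin[-m,b]$, this holds if and only if $\Ec$ is (semi)stable with respect to $\alpha$.
\end{theorem}

\begin{proof}
Given an admissible pair, the map $\Gc^{[n]}\to V\otimes(\Oc_S^{[n]}/\Oc_{\sn})$ is generically surjective. So its kernel $\Kc$ has rank $nu+h$, and $c_1(\Kc)-c_1(\Gc)_n+u\delta$ is effective. A general fiber of $\Kc$ consists of the tuples $(v,z_1,\dots,z_n)$ with $z_i\equiv v(x_i)$ modulo $\Uc$. Hence $\Kc$ injects into $\Ec^{[n]}$, and $\Lambda(\Kc)\le\Lambda(\Uc,V)$. This proves necessity.

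For the converse we may assume that $\Ec$ is $\alpha$-semistable. Tensor products of bundles that are semistable for a movable class are semistable \cite[\S4]{GKP}, so the exterior powers of $\Ec$ are semistable. Their ranks are at most $R=2^{r-1}$. Choose $\lambda>(r+1)R$ with $\gamma_\lambda$ movable. Let $\Fc\subset\Ec^{[n]}$ be saturated of rank $0<s<nr$, with $\det\Fc=\Oc(-D_n+k\delta)$. We show that $\Lambda(\Fc)>0$, or that $\Lambda(\Fc)\ge\Lambda(\Uc,V)$ for an admissible pair, which has $V=0$ if $\mu\notin[-m,b]$.

\medskip\noindent\textit{Step 1: the Pl\"ucker section.} The generic fiber of $\pi^*\Fc$ has a Pl\"ucker section $P$ of $(\bigwedge^s\bigoplus\Ec_i)(\sum q_i^*D)$ on $S^n$, with no zeros in codimension one. Let $k'\ge0$ be its order of vanishing along a diagonal. The saturation $\Fc'$ of $\pi^*\Fc$ in $\bigoplus\Ec_i$ on $Y$ has determinant $-\sum q_i^*D+k'\sum B_{ij}$. By \eqref{glue}, $\pi^*\Fc$ is the common kernel of the maps $z_i-z_j\colon\Fc'\to\Ec_i|_{B_{ij}}$. So if $\kappa\le r$ is their generic rank, then $k=k'-\kappa$.

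Let $s_i$ be the rank of the image in $\Ec_i$ of $\pi^*\Fc\cap\{z_1=\dots=z_{i-1}=0\}$. Then $\sum s_i=s$, and symmetry gives $s_1\ge\dots\ge s_n$. Put
\[
\Wc_i=\big(\textstyle\bigwedge^{s_i}\Ec\big)(D),\qquad \mu_i=\mu^\alpha(\Wc_i)=D\cdot\alpha+s_i\mu,\qquad a_i=k+s_i .
\]
Then $\Lambda(\Fc)=\sum\mu_i-b\sum a_i$. The component $P'\in\bigotimes H^0(\Wc_i)$ of $P$ is the product of the determinants of the above images. So it is nonzero, and therefore $\mu_i\ge0$. The $i$th image lies in $\Ec_i(-\sum_{j<i}B_{ji})$. Hence $P'$ vanishes to order at least $\max(k',a_i)$ along $x_j=x_i$, for $j<i$.

Let $\rho_i$ and $\Nc_i$ be the rank and determinant of the subsheaf of $\Wc_i$ generated by global sections. By semistability $\Nc_i\cdot\alpha\le R\mu_i$. Wedging with $\rho_i-1$ sections gives maps $H^0(\Wc_i)\to H^0(\Nc_i)$ with no common kernel. So a tensor product of such maps sends $P'$ to a nonzero $P''\in\bigotimes H^0(\Nc_i)$. These maps are $\Oc$-linear near a general point of each diagonal. Thus $P''$ vanishes along the diagonals at least to the same orders as $P'$.

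If $k'\ge1$, intersect the norm of $\mathrm{div}(P'')-k'\sum B_{ij}$ with $\gamma_\lambda$. This gives $R\sum\mu_i\ge\lambda nk'b$. Since $\sum a_i\le n(r+1)k'$, we get $\Lambda(\Fc)>0$. So assume that $k'=0$, and hence that $a_i=s_i-\kappa\le r$. We claim that
\begin{equation}\label{mu1}
\mu_1\ge m\sum_{i\ge2}a_i,\qquad\text{with equality only if }a_2=\dots=a_n=0 .
\end{equation}
Let $p$ be the number of positive $a_i$. The claim is clear for $p\le1$. For $p\ge2$, the section $P''(-,x_2,\dots,x_n)$ of $\Nc_1$ vanishes at the general points $x_2,\dots,x_p$, so $h^0(\Nc_1)\ge p$. Lemma \ref{sections} gives $\mu_1\ge\lambda(p-1)m/R>r(p-1)m$, which proves the claim.

\medskip\noindent\textit{Step 2: slopes outside the interval.} Fix a general $y\in S^{n-1}$ and put $W=\bigoplus_{j<n}\Ec(y_j)$. The restriction of $P$ to $\{y\}\times S$ defines a saturated subsheaf $\Hc\subset(W\otimes\Oc_S)\oplus\Ec$ of rank $s$, with $c_1(\Hc)=-D$. Since $k'=0$, it is a subbundle near each $y_j$, and $z_j-z_n$ has rank $\kappa$ on its fiber $\Hc(y_j)$. The sheaf $\Uc=\Hc\cap\Ec$ has rank $u=s_n$. The map $z_j-z_n$ is injective on $\Hc(y_j)\cap(0\oplus\Ec(y_j))$, which has dimension at least $u$. So $\kappa\ge u$. We have
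\begin{align*}
\Lambda(\Fc)&=n\mu_n+(s-nu)(\mu-b)+n(\kappa-u)b\\
&=n\Big(\mu_1-m\sum_{i\ge2}a_i\Big)-(ns_1-s)(\mu+m).
\end{align*}
Use the first line if $\mu>b$, and the second line with \eqref{mu1} if $\mu<-m$. In both cases $\Lambda(\Fc)>0$ unless $s=nu$ and $\kappa=u$. In that event $\Lambda(\Fc)=n(D\cdot\alpha+u\mu)\ge\Lambda(\Uc,0)$, because $\Hc/\Uc$ embeds in a trivial bundle. If $\mu=-m$, the second line shows that $\Lambda(\Fc)>0$ unless $\kappa=u$.

\medskip\noindent\textit{Step 3: slopes inside the interval.} It remains to treat $-m\le\mu\le b$, where we may assume $\kappa=u$ if $\mu=-m$. Let $V_0\subset W$ be the space of constant vectors in the generic fiber of $\Hc/\Uc\subset W\otimes\Oc_S$. The image $\Tc$ of $\Hc$ in $(W/V_0)\otimes\Oc_S$ has rank $c=s-u-\dim V_0\le r(n-1)$. No nonzero constant vector lies in its generic fiber.

Pick general points $x_0,x_1,\dots,x_c$ one after another. By the last sentence, we can choose linear forms $f_i$ on $W/V_0$ that vanish on $\Tc(x_i)$, with $f_1,\dots,f_c$ independent on $\Tc(x_0)$. Their wedge is a nonzero section of $\det\Tc^\vee$ vanishing at $c$ general points. So $h^0(\det\Tc^\vee)>c$, and Lemma \ref{sections} gives
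\[
-c_1(\Tc)\cdot\alpha\ge\lambda\min(c,n-1)\,m\ge cm',\qquad\text{where } m'=\lambda m/r>m .
\]

Through $\Hc/\Uc\to\Ec/\Uc$, each $v\in V_0$ defines a rational section of $\Ec/\Uc$. It vanishes at general points $x_1,\dots,x_{n-1}$ exactly when $(v,0)\in\Hc(x_j)$ for all $j$. At $x_j=y_j$, this last condition puts the $j$th component of $v$ in the image of $z_j-z_n$, which has dimension $\kappa$. By semicontinuity, evaluation of $V_0$ at $n-1$ general points has a kernel of dimension at most $(n-1)\kappa$. So it is injective on a subspace $V$ of dimension $h=\max(0,\dim V_0-(n-1)\kappa)$. With $c'=(n-1)(\kappa-u)$, we have
\[
s-c-c'\le nu+h\le s .
\]

The sheaf attached to $(\Uc,V)$ is $\Gc=\Hc\cap\big((V\otimes\Oc_S)\oplus\Ec\big)$. The quotient $\Hc/\Gc$ is an extension of $\Tc$ by a subsheaf of a trivial bundle. Hence $c_1(\Gc)\cdot\alpha\ge-D\cdot\alpha+cm'$. Since $\mu\le b$, this gives
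\[
\Lambda(\Uc,V)\le(s-c-c')(\mu-b)+n(D\cdot\alpha-cm'+ub).
\]
On the other hand $\Lambda(\Fc)=s(\mu-b)+n(D\cdot\alpha+\kappa b)$. Therefore
\[
\Lambda(\Fc)-\Lambda(\Uc,V)\ \ge\ (c+c')(\mu+m)+nc(m'-m)\ \ge\ 0,
\]
and the last inequality is strict if $c+c'>0$. If $nu+h>0$, the pair is admissible. Otherwise $\Lambda(\Uc,V)=0$ and $c+c'\ge s>0$, so $\Lambda(\Fc)>0$.
\end{proof}

\section{Geometry of unstable tautological bundles}\label{Sec2}

In this section we first show that instability is rare for any fixed ample divisor. We then give the two constructions that prove Theorem \ref{C}.

\subsection{Arbitrary ample divisors}

\begin{proposition}\label{finite}
Let $A$ be any ample divisor on $\sn$. The line bundles $\Lc$ for which $\Lc^{[n]}$ is not $A$-stable lie in finitely many numerical classes.
\end{proposition}

\begin{proof}
If $\Lambda(\Fc)\le0$, then the class \eqref{G} satisfies $G\cdot A^{2n-1}\le s(n-s)m$. Now $(n-1)!\,G$ is the class of an effective integral divisor, and effective divisors of bounded degree lie in finitely many numerical classes. So there are finitely many possibilities for $\tr(G)=(n-s)D+s(\Lc+D)$. The classes $D$ and $\Lc+D$ are effective, so they have bounded degree and take finitely many values.
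\end{proof}

\subsection{Surfaces containing a line}

\begin{proof}[Proof of Theorem \ref{C}(1)]
Let $d$ be the degree of $S$. Put $t=1/N$, $A=H_n-t\delta$ and $\gamma=A^{2n-1}$. For $\Lc=\Oc_S(-\ell)$ the pair $(\ell,1)$ is admissible, and $\Lambda(\ell,1)=(n-1)\ell\cdot\alpha-b$. By Lemma \ref{elem} it suffices to show that this is negative. Applying \eqref{mono} on $\ell_n$ gives
\[
\ell\cdot\alpha\le\ell_n\cdot H_n^{2n-1}=c_nd^{n-1},
\]
where $c_n$ depends only on $n$.

The class $B_n\cdot H_n^{2n-3}$ is represented by an effective cycle, supported on the nonreduced subschemes that meet $2n-3$ general planes. Among its components are $d^{n-2}$ copies of $Z=\pp(\Omega_S|_C)$. On these, $n-2$ points are fixed and a double point is supported on a plane section $C$. On $Z$ we have $A=2H+t\zeta$, where $\zeta$ is the class of the tautological quotient of $\Omega_S$. So
\[
A^2\cdot Z=4td+t^2d(d-4)\ge t^2d^2 .
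\]
Since $N\ge n$, the class $A-\frac1nH_n$ is nef. Hence $2b=B_n\cdot A^{2n-1}\ge n^{3-2n}t^2d^n$. For large $d$ we conclude that $b>(n-1)\ell\cdot\alpha$.
\end{proof}

\subsection{Hilbert schemes fibered in rational curves}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Take a smooth curve of bidegree $(2,n)$ on $\pp^1\times\pp^1$. It has genus $g=n-1$. Let $S$ be the blow-up at $2n+2$ general points of the curve, and let $C$ be the strict transform. Then $C^2=2g$, so $\dim|C|=n$.

Let $U\subset\sn$ be the open set of subschemes $\xi$ that lie on a unique member $C'$ of $|C|$, with $C'$ smooth and $h^0(\Oc_{C'}(\xi))=2$. Uniqueness means that the line bundle $\Oc_{C'}(C-\xi)$, of degree $g-1$, has no sections. So these conditions hold for a general divisor $\xi$ of degree $n$ on a smooth $C'$, and they depend only on $\Oc_{C'}(\xi)$. Thus $U$ is nonempty, and the relative Abel--Jacobi map makes it a smooth proper fibration whose fibers are the pencils $|\xi|\cong\pp^1$. Their class $\gamma$ is movable.

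A general fiber defines a map $f\colon C'\to\pp^1$ of degree $n$. On it, $\Lc^{[n]}$ restricts to $f_*(\Lc|_{C'})$, which has degree $\Lc\cdot C-(2n-2)$. Hence $\alpha=C$ and $b=2n-2$. Suppose that
\[
\Lc\cdot C>2n-2\qquad\text{and}\qquad n\nmid\Lc\cdot C+2 .
\]
For example, take $\Lc=nH-e_1$, with $H$ sufficiently ample and $e_1$ an exceptional curve. The first condition implies all the strict inequalities of Theorem \ref{A}. The second shows that $\Lc^{[n]}$ is not semistable on the fibers, because semistable bundles on $\pp^1$ have integral slope. The relative Harder--Narasimhan filtration \cite[Theorem 2.3.2]{HL} gives, over a dense open subset of the base, a subbundle that destabilizes on each fiber. Any extension of it to a subsheaf $\Fc\subset\Lc^{[n]}$ has $\mu^\gamma(\Fc)>\mu^\gamma(\Lc^{[n]})$.

Now let $n=2$. Then $S$ is a del Pezzo surface of degree two, and $|C|=|-K_S|$ defines a double cover $\phi\colon S\to\pp^2$ branched along a quartic. The bundle $\Oc(C)^{[2]}$ is globally generated away from the plane $\Pi\subset S^{[2]}$ of fibers of $\phi$. On $\Pi$ it restricts to $\phi_*\Oc(C)=\Oc(1)\oplus\Oc(-1)$. So its determinant $A_0=C_2-\delta$ is nef, and is trivial on $\Pi$.

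Two general sections of $A_0$ from $\bigwedge^2H^0(\Oc(C))$ have common zero set $\Pi\cup\mathrm{Sym}^2C'$, for a general $C'\in|C|$. On $\mathrm{Sym}^2C'$, the wedge of a basis of $H^0(\Oc_{C'}(C))$ is a section of $A_0$ that vanishes exactly on the pencil $|\Oc_{C'}(C)|$. This pencil has class $\gamma$. Hence $A_0^3$ is a positive multiple of $\gamma$. The inequalities $\mu^\gamma(\Fc)>\mu^\gamma(\Lc^{[2]})>0$ therefore remain true with $A^3$ in place of $\gamma$, for all ample $A$ near $A_0$.
\end{proof}

\section{Ample Polarizations and Eccentricity}\label{Sec3}

In this section we prove Theorem \ref{B}. Put $t=1/N$ and $d=H^2$. For $j\le n$, let $A_j=H_j-t\delta$ on $S^{[j]}$, with $A_1=H$. Each $A_j$ is nef, as one sees by adding $n-j$ general fixed points to a curve in $S^{[j]}$. Eccentricity is unchanged by scaling, so we take $\gamma=A_n^{2n-1}$.

We begin with two points. For $0\le\tau\le1$, the class $A(\tau)=H_2-\tau\delta$ on $S^{[2]}$ is nef, because $H$ is very ample.

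\begin{lemma}\label{twopoints}
Let $D$ be nef, and suppose that $D_2-k\delta$ is effective with $k>0$. For $0\le\tau\le1$ we have
\begin{gather*}
D_2\cdot\big(H_2^3-A(\tau)^3\big)\le6d\tau^2\,D\cdot H,\\
k\,\delta\cdot A(\tau)^3\le6dk\tau+9d\tau^2\,D\cdot H,\qquad \delta\cdot A(\tau)^3\le6d^2\tau .
\end{gather*}
\end{lemma}

\begin{proof}
Put $a_i=D_2\cdot H_2^{3-i}A(1)^i$ and $b_i=\delta\cdot H_2^{3-i}A(1)^i$. Computing on the blow-up of the diagonal of $S\times S$ gives
\[
a_0=a_1=3d\,D\cdot H,\qquad a_2=(3d-2)\,D\cdot H,\qquad b_0=0,\qquad b_1=2d .
\]
Effectivity and \eqref{mono} give $0\le kb_i\le a_i\le a_0$. Expanding $A(\tau)=(1-\tau)H_2+\tau A(1)$, we find
\begin{gather*}
D_2\cdot\big(H_2^3-A(\tau)^3\big)\le\big(6\tau^2(1-\tau)+3d\tau^3\big)D\cdot H,\\
k\,\delta\cdot A(\tau)^3\le6dk\tau(1-\tau)^2+3d(3\tau^2-2\tau^3)\,D\cdot H .
\end{gather*}
This gives the first two claims. For the third, take $(D,k)=(H,1)$ in the last line.
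\end{proof}

We reduce to two points by the following observation. Let $\xi',\xi''\subset\xi$ be flat families of subschemes of lengths $i$, $j-i$ and $j$ over an integral base, with $\xi'$ and $\xi''$ generically disjoint. The determinant of $\Oc_\xi\to\Oc_{\xi'}\oplus\Oc_{\xi''}$ shows that on the base
\begin{equation}\label{split}
A_i(\xi')+A_{j-i}(\xi'')-A_j(\xi)\quad\text{is effective.}
\end{equation}
Here $A_j(\xi)$ is the pullback of $A_j$ by the classifying map. Put $v_j=A_j^{2j}/(2j)!$, so that $v_0=1$ and $v_1=d/2$.

\begin{proposition}\label{rec}
Let $D$ and $k$ be as in Lemma \ref{twopoints}, and let $2\le j\le n$. Then
\begin{align}
jv_j&\ge\tfrac12dv_{j-1}-d^2t^2v_{j-2},\label{r1}\\
D\cdot\alpha&\ge(2n-1)!\,\big(v_{n-1}-dt^2v_{n-2}\big)\,D\cdot H,\label{r2}\\
kb&\le(2n-1)!\;dv_{n-2}\big(kt+\tfrac32t^2\,D\cdot H\big).\label{r3}
\end{align}
\end{proposition}

\begin{proof}
The divisor $B_n$ is birational to $S^{[n-2]}\times B_2$. Applying \eqref{split} and \eqref{mono} on the closure of the graph gives
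\[
b\le\binom{2n-1}{3}A_{n-2}^{2n-4}\;\delta\cdot A(t)^3 .
\]
Now \eqref{r3} follows from Lemma \ref{twopoints}.

For the other two inequalities we use the following facts \cite[\S1.2]{Lehn}. The nested Hilbert scheme $S^{[j-1,j]}$ is smooth and irreducible. It is the blow-up of $S^{[j-1]}\times S$ along the universal family, and the exceptional divisor $E_j$ is irreducible. The map $\psi\colon S^{[j-1,j]}\to S^{[j]}$ has degree $j$. Finally $\psi^*A_j=P_j-tE_j$, where $P_j$ is the sum of the pullbacks of $A_{j-1}$ and $H$. In particular $P_j-\tau E_j$ is nef for $0\le\tau\le t$.

The divisor $E_j$ is birational to $S^{[j-2]}\times E_2$. On the closure of the graph, the difference of nef classes
\[
\big(A_{j-2}+(P_2-\tau E_2)\big)-(P_j-\tau E_j)
\]
is effective for $\tau=0$ and for $\tau=t$, by \eqref{split}. So it is effective for all $\tau$ in between, and we may apply \eqref{mono}. On $S^{[1,2]}$ we have $E_2=\psi^*\delta$, so Lemma \ref{twopoints} gives $E_2\cdot(P_2-\tau E_2)^3=2\delta\cdot A(\tau)^3\le12d^2\tau$. Hence
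\[
P_j^{2j}-jA_j^{2j}=2j\int_0^tE_j\cdot(P_j-\tau E_j)^{2j-1}\,d\tau\le2j\binom{2j-1}{3}A_{j-2}^{2j-4}\cdot6d^2t^2 .
\]
Since $P_j^{2j}=\binom{2j}{2}dA_{j-1}^{2j-2}$, dividing by $(2j)!$ gives \eqref{r1}.

Now pull $D$ back from the factor $S$, so that $\psi_*D=D_n$. The same comparison gives
\begin{align*}
D\cdot P_n^{2n-1}-D\cdot\alpha&=(2n-1)\int_0^tD\cdot E_n\cdot(P_n-\tau E_n)^{2n-2}\,d\tau\\
&\le\binom{2n-1}{3}A_{n-2}^{2n-4}\cdot3\int_0^tD\cdot E_2\cdot(P_2-\tau E_2)^2\,d\tau\\
&=\binom{2n-1}{3}A_{n-2}^{2n-4}\;D_2\cdot\big(H_2^3-A(t)^3\big).
\end{align*}
Here $D\cdot P_n^{2n-1}=(2n-1)A_{n-1}^{2n-2}\,D\cdot H$. So \eqref{r2} follows from Lemma \ref{twopoints}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For the first bound we may assume that $\theta=(n-1)t<1$, since $w(\gamma)\le1$. Then $A_n-(1-\theta)H_n$ is nef. Let $G$ be effective, with trace $D$. By the K\"unneth formula $G\cdot H_n^{2n-1}=D_n\cdot H_n^{2n-1}$. Applying \eqref{mono} on the components of $D_n$, we get
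\[
G\cdot\gamma\ge(1-\theta)^{2n-1}D_n\cdot H_n^{2n-1}\ge(1-\theta)^{2n-1}D\cdot\alpha .
\]
So $w(\gamma)\le(2n-1)\theta<2n^2/N$.

Now let $q(S)=0$ and put $\epsilon=t\sqrt n$. We may assume that $\epsilon\le1/5$. We claim that
\[
v_j\ge\frac{2d}{5j}\,v_{j-1}>0\qquad\text{for }1\le j\le n .
\]
This is clear for $j=1$. If it holds for $j-1$, then \eqref{r1} gives
\[
jv_j\ge dv_{j-1}\Big(\frac12-\frac52(j-1)t^2\Big)\ge\frac25\,dv_{j-1},
\]
which proves the claim.

It suffices to show that $kb\le4.8\,\epsilon\,D\cdot\alpha$ for every prime divisor $G$ of class $D_n-k\delta$ with $k>0$. Fixing $n-1$ general points $y$, we obtain from $G$ a curve $D_y$ of class $D$ with multiplicity at least $k$ at each $y_i$. These curves have no fixed component, because $G$ is not of the form $C_n$. So $D$ is nef and $D\cdot H>0$. Fixing $n-2$ general points shows that $D_2-k\delta$ is effective. Thus Proposition \ref{rec} applies.

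Let $i=\lceil\sqrt{2n}\,\rceil-1$. Then $h^0(iH)\ge\binom{i+2}{2}>n$, so $n$ general points of $S$ lie on an irreducible member of $|iH|$. Take such a curve through $y_1,\dots,y_{n-1}$ and a general point off $D_y$. Intersecting it with $D_y$ gives
\[
(n-1)k\le\sqrt{2n}\;D\cdot H .
\]
Put $K=(2n-1)!\,dv_{n-2}\,(D\cdot H)/(n-1)$. By \eqref{r2}, \eqref{r3} and the claim,
\[
D\cdot\alpha\ge K\Big(\frac25-\epsilon^2\Big)\ge\frac9{25}K,\qquad kb\le K\Big(\sqrt2\,\epsilon+\frac32\epsilon^2\Big)\le\Big(\sqrt2+\frac3{10}\Big)\epsilon K .
\]
Since $\frac{25}{9}\big(\sqrt2+\frac3{10}\big)<4.8$, we conclude that $w(\gamma)<5\sqrt n/N$.
\end{proof}

\end{document}
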